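\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem}
\usepackage{hyperref}

\newcommand{\pprime}{{\prime\prime}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DZ}{\mathrm{DZ}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\og}{\overline{g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant Functionals and the Reduction of the DR/DZ Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Zhang and Zhong that the bihamiltonian structures, the tau structures and the Miura equivalence of the double ramification and Dubrovin--Zhang hierarchies of a semisimple CohFT descend to the fixed locus of a finite symmetry group. The reduced brackets arise as quotients of Lie algebras of invariant local functionals, and the equivariance of the Miura-type transformation follows from uniqueness in a Cauchy problem.
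\end{abstract}

\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{Wit,Kon}, the intersection numbers of $\psi$-classes on the moduli spaces of stable curves are governed by the KdV hierarchy. Two constructions extend this picture to cohomological field theories (CohFTs) \cite{KM}: the Dubrovin--Zhang (DZ) hierarchy \cite{DZ,BPS} and Buryak's double ramification (DR) hierarchy \cite{Bur}. For a semisimple homogeneous CohFT, each of them has a tau structure and a bihamiltonian structure \cite{DZ,BDGR1,LWZ,BR}, and a Miura-type transformation identifies the two \cite{BLS,BR}.

Liu, Ruan and Zhang \cite{LRZ} reached the Drinfeld--Sokolov hierarchies of BCFG types by restricting the FJRW theories of ADE singularities to the sectors fixed by a finite group. Such a restriction is in general only a \textit{partial} CohFT, and the results on the second Hamiltonian structure do not apply to it. Liu, Zhang and Zhong \cite{LZZ} treated the restriction for an arbitrary semisimple CohFT. Following them, we call the hierarchies of the CohFT \textit{ambient} and those of its fixed sector \textit{reduced}. The purpose of this paper is to give a simpler proof of their main theorem, whose precise form consists of Theorems~\ref{thm:dr}, \ref{thm:dz} and~\ref{thm:tau} below.

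\begin{thm}[\cite{LZZ}, Theorem 1.1]\label{thm:intro}
For a semisimple homogeneous CohFT with a finite symmetry $\Gamma$, restriction to the fixed locus carries the bihamiltonian structures and tau structures of the ambient DR and DZ hierarchies to bihamiltonian structures and tau structures of the reduced ones. The ambient DR/DZ equivalence restricts to a Miura-type transformation between the reduced hierarchies which preserves these structures.
\end{thm}

The proof in \cite{LZZ}, the only earlier one known to us, has two parts. The first shows that restriction respects the Schouten--Nijenhuis bracket when the normal derivatives of a density, in both even and odd variables, vanish on the fixed locus. This condition is checked term by term for the second DR structure, shown to survive changes of coordinates, and carried over to the DZ structure and densities. The second part proves that the DR/DZ transformation is equivariant. It factors the transformation through the DR normal coordinates, obtains the invariance of the DR potential from a geometric formula for its correlators \cite{BDGR1,BDGR2}, and then computes with the explicit form of each factor.

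Our strategy is to replace each part by one short argument.
\begin{enumerate}[label=$\arabic*.$]
\item We bracket only \textit{invariant} functionals. They form a Lie algebra, and the reduced bracket is a quotient of it (Lemma~\ref{lem:restrict}). This gives the Jacobi identity without odd variables or normal derivatives of the operator. The description is free of coordinates, so no condition has to be carried from the DR side to the DZ side.
\item We test the DR/DZ transformation on a single solution. It sends the string solution to the topological solution, and no nonzero differential polynomial vanishes on the latter. Both solutions are equivariant, the former because it solves an invariant Cauchy problem. Hence the transformation is equivariant (Lemma~\ref{lem:equivariant}). No formula for the DR correlators and no computation with the transformation is needed.
\end{enumerate}
The rest of the theorem follows by applying one ring homomorphism to the ambient identities. The results that we quote are collected in Section~\ref{sec:cohft}. They involve no group action, and they are also the starting point of \cite{LZZ}. No result of \cite{LZZ} is used.

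The first argument adapts to local functionals the proof by Damianou and Fernandes \cite[Theorem~2.1]{DF} that the fixed locus of a compact group of Poisson automorphisms is a Poisson manifold; see also \cite{FV,Xu} and Palais' principle of symmetric criticality \cite{Pal}. The restriction of invariant flows goes back to \cite{LRZ}. The string and topological solutions are compared in \cite{BG,BDGR1}, and checking identities on the topological solution is a standard device \cite{BPS,BDGR1} which \cite{LZZ} uses as well. Our contribution is to combine these ideas with the Cauchy problem so that the computations of \cite{LZZ} become unnecessary. A DR/DZ equivalence is also known for all partial CohFTs \cite{BS,BLS,BSS}. We do not use it, and it does not supply a second Hamiltonian structure; see \cite{CMS} for that problem and for another class of partial CohFTs where it is solved.

Section~\ref{sec:diffpoly} contains the restriction lemma. Section~\ref{sec:cohft} recalls the two hierarchies, Section~\ref{sec:red} proves Theorem~\ref{thm:intro}, and Section~\ref{sec:example} gives an example.

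\section{Differential polynomials and finite group actions}\label{sec:diffpoly}

Let $H$ be a complex vector space with basis $\phi_1,\dots,\phi_N$. Repeated upper and lower Greek indices are summed.

\subsection{Hamiltonian structures and tau structures}

We follow \cite[Sections 2 and 3]{BDGR1}. The differential polynomials and the local functionals in the coordinates $v^\alpha=v^{\alpha,0}$ are the elements of
\[
\sA=\mathbb{C}[[v^\alpha]][v^{\alpha,s}\mid s\geq1][[\varepsilon]]
\quad\text{and}\quad \sF=\sA/\partial\sA,
\qquad \partial=\sum_{s\geq0}v^{\alpha,s+1}\frac{\partial}{\partial v^{\alpha,s}}.
\]
We put $\deg v^{\alpha,s}=s$ and $\deg\varepsilon=-1$, denote the class of $f$ in $\sF$ by $\int f$, and write $\frac{\delta}{\delta v^\alpha}=\sum_s(-\partial)^s\frac{\partial}{\partial v^{\alpha,s}}$. We regard $f=f(v)$ as a function of the $H$-valued variables $v^{(s)}=v^{\alpha,s}\phi_\alpha$.

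Consider a skew-adjoint matrix operator $\sP^{\alpha\beta}=\sum_{m\geq0}\sum_{s=0}^{m+1}\varepsilon^m\sP^{\alpha\beta}_{m,s}\partial^s$, where $\sP^{\alpha\beta}_{m,s}$ is independent of $\varepsilon$ and has degree $m+1-s$. It assigns to each $G\in\sF$ a derivation $X_G$ commuting with $\partial$, and so defines an antisymmetric bracket on $\sF$:
\[
X_G=\sum_{s\geq0}\partial^s\Bigl(\sP^{\alpha\beta}\frac{\delta G}{\delta v^\beta}\Bigr)\frac{\partial}{\partial v^{\alpha,s}},
\qquad \{F,G\}=X_GF.
\]
The derivations determine the operator. Indeed, $G=\frac{(-1)^n}{2}\int(v^{\beta,n})^2$ gives $X_Gv^\alpha=\sP^{\alpha\beta}v^{\beta,2n}$ (no summation), from which $\sP^{\alpha\beta}_{m,s}$ can be read off once $2n>m+1$.

\begin{defn}
The operator $\sP$ is a Hamiltonian structure if its bracket satisfies the Jacobi identity. A pair of operators is a bihamiltonian structure if all their linear combinations are Hamiltonian structures.
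\end{defn}

These conditions are equivalent to the vanishing of Schouten--Nijenhuis brackets used in \cite{LZZ}; see \cite{LZ}.

A \textit{Miura-type transformation of the 2nd kind} is a change of coordinates $w^\alpha(v)=v^\alpha+O(\varepsilon)$ given by differential polynomials of degree $0$. It is invertible, and we use it to identify the differential polynomials in $w$ with those in $v$ through $w^{\alpha,s}=\partial^sw^\alpha(v)$. The transform of $\sP$ is the operator in the coordinates $w$ that has the same derivations $X_G$.

Let $\sP$ be a Hamiltonian structure such that the matrix $\sP_{0,1}$ is invertible at $v=0$. Let $\overline h_{\alpha,p}$, $p\geq0$, be commuting local functionals whose flows $D_{\alpha,p}=X_{\overline h_{\alpha,p}}$ satisfy $D_{1,0}=\partial$. They define the hierarchy $\partial v^\beta/\partial t^{\alpha,p}=D_{\alpha,p}v^\beta$, in which $\partial$ acts on solutions as $\partial/\partial x$.

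\begin{defn}\label{def:tau}
A tau structure for this hierarchy consists of differential polynomials $h_{\alpha,p-1}$ and $\Omega_{\alpha,p;\beta,q}$, $p,q\geq0$, such that $\int h_{\alpha,p}=\overline h_{\alpha,p}$, the $\int h_{\alpha,-1}$ are linearly independent Casimirs of $\sP$, and
\begin{equation}\label{eq:tau}
\partial\Omega_{\alpha,p;\beta,q}=D_{\beta,q}h_{\alpha,p-1},\qquad
\Omega_{\alpha,p;1,0}=h_{\alpha,p-1},\qquad
\Omega_{\alpha,p;\beta,q}=\Omega_{\beta,q;\alpha,p}.
\end{equation}
A free energy of a solution $v(x,t)$ is a series $\mathfrak{F}(t)$ with $\frac{\partial^2\mathfrak{F}}{\partial t^{\alpha,p}\partial t^{\beta,q}}=\Omega_{\alpha,p;\beta,q}(v(x,t))|_{x=0}$.
\end{defn}

The tau symmetry $D_{\beta,q}h_{\alpha,p-1}=D_{\alpha,p}h_{\beta,q-1}$ of the densities follows from \eqref{eq:tau}.

\subsection{Restriction to the fixed locus}

Let a finite group $\Gamma$ act linearly on $H$. Then $H=H^\Gamma\oplus H^\mov$, where $H^\Gamma$ is the fixed subspace and $H^\mov$ is the sum of the nontrivial irreducible subrepresentations. We take a basis adapted to this decomposition. Indices $\alpha',\beta',\dots$ refer to $H^\Gamma$, and indices $\alpha^\pprime,\beta^\pprime,\dots$ refer to $H^\mov$.

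Let $\sA^\Gamma$ and $\sF^\Gamma$ be the spaces of differential polynomials and local functionals in the coordinates $v^{\alpha'}$ alone. Setting all $v^{\alpha^\pprime,s}$ equal to zero defines a surjective ring homomorphism $\iota^*\colon\sA\to\sA^\Gamma$. It commutes with $\partial$, $\frac{\partial}{\partial v^{\alpha',s}}$ and $\frac{\delta}{\delta v^{\alpha'}}$, and it induces a map $\iota^*\colon\sF\to\sF^\Gamma$.

The group acts on $\sA$ and $\sF$ by $(\gamma^*f)(v)=f(\gamma v)$. A differential polynomial $c$ with values in a representation of $\Gamma$ is \textit{equivariant} if $c(\gamma v)=\gamma c(v)$ for all $\gamma$. In that case $\iota^*c$ takes values in the fixed vectors. Neither $H^\mov$ nor its dual has a nonzero fixed vector, so
\begin{equation}\label{eq:fixed}
\iota^*c^{\alpha^\pprime}=0\quad(\text{resp. }\iota^*c_{\alpha^\pprime}=0)
\quad\text{for equivariant $c$ with values in $H$ (resp. $H^*$).}
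\end{equation}

\begin{defn}\label{def:invariant}
A Hamiltonian structure $\sP$ is invariant if $\gamma^*\circ X_G=X_{\gamma^*G}\circ\gamma^*$ for all $\gamma\in\Gamma$ and $G\in\sF$. Its restriction $\sP^\Gamma$ is obtained by applying $\iota^*$ to the coefficients of the block $(\sP^{\alpha'\beta'})$. The derivations and the bracket of $\sP^\Gamma$ are denoted by $X^\Gamma$ and $\{-,-\}^\Gamma$.
\end{defn}

By the chain rule, $\sP$ is invariant if its coefficients $\sP^{\alpha\beta}_{m,s}\,\phi_\alpha\otimes\phi_\beta$ are equivariant. The first two parts of the next lemma are the analogue of \cite[Theorem~2.1]{DF}.

\begin{lem}\label{lem:restrict}
Let $\sP$ be an invariant Hamiltonian structure.
\begin{enumerate}[label=$\arabic*.$]
\item For every invariant $G\in\sF$ we have
\begin{equation}\label{eq:key}
\iota^*\circ X_G=X^\Gamma_{\iota^*G}\circ\iota^*,
\qquad\text{hence}\qquad
\iota^*\{F,G\}=\{\iota^*F,\iota^*G\}^\Gamma\quad\text{for all }F\in\sF.
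\end{equation}
\item The restriction $\sP^\Gamma$ is a Hamiltonian structure.
\item Let $w(v)$ be an equivariant Miura-type transformation of the 2nd kind. Then the $\iota^*w^{\alpha'}(v)$ define a Miura-type transformation of the 2nd kind of $\sA^\Gamma$. Under this transformation, $\iota^*$ and $\sP^\Gamma$ are the same whether they are formed in the coordinates $v$ or in the coordinates $w$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Since $G$ is invariant, the covector $(\delta G/\delta v^\alpha)$ is equivariant. Moreover $X_G$ commutes with $\Gamma$, so the vector $(X_Gv^\alpha)$ is equivariant too. Applying \eqref{eq:fixed} to both, we get
\[
\iota^*X_Gv^{\alpha^\pprime}=0,\qquad
\iota^*X_Gv^{\alpha'}=\sP^{\Gamma,\alpha'\beta'}\frac{\delta\,\iota^*G}{\delta v^{\beta'}}=X^\Gamma_{\iota^*G}v^{\alpha'}.
\]
Thus the first identity in \eqref{eq:key} holds on every $v^\alpha$. Its two sides commute with $\partial$ and obey the chain rule, so it holds on $\sA$.

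2. The operator $\sP^\Gamma$ is skew-adjoint and its coefficients have the required degrees. The invariant functionals form a Lie subalgebra of $\sF$. This subalgebra is mapped onto $\sF^\Gamma$ by $\iota^*$, because a functional of the $v^{\alpha'}$ alone is invariant. By \eqref{eq:key} this surjection preserves brackets, so $\{-,-\}^\Gamma$ satisfies the Jacobi identity.

3. We have $\iota^*w^{\alpha'}=v^{\alpha'}+O(\varepsilon)$, which has degree $0$, and $\iota^*w^{\alpha^\pprime}=0$ by \eqref{eq:fixed}. Hence $\iota^*\bigl(f(w(v))\bigr)=f(\iota^*w^{\alpha'},0)$, that is, the two restriction maps agree. The equality $w(\gamma v)=\gamma w(v)$ says that the two actions of $\Gamma$ agree. Therefore \eqref{eq:key} holds in both coordinate systems, with the same left-hand side. Every element of $\sA^\Gamma$ is a restriction, and every element of $\sF^\Gamma$ is the restriction of an invariant functional. So the two restricted operators have the same derivations.
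\end{proof}

\section{CohFTs and the ambient hierarchies}\label{sec:cohft}

\subsection{CohFTs and finite symmetries}

Let $\Lambda_{g,n}\colon H^{\otimes n}\to H^*(\oM_{g,n},\mathbb{C})$ be a CohFT \cite{KM} with metric $\eta$ and flat identity $\phi_1$. Thus $\Lambda_{0,3}(a\otimes b\otimes\phi_1)=\eta(a,b)$, and inserting $\phi_1$ amounts to pulling back along the forgetful map $\pi$. We assume that it is \textit{homogeneous}: $H$ has a gradation $|\cdot|$ with $|\phi_1|=0$, and there are $d\in\mathbb{C}$ and $r\in H$ such that
\[
\pi_*\Lambda_{g,n+1}(e_1\otimes\cdots\otimes e_n\otimes r)
=\Bigl(d(g-1)+\sum_i|e_i|-\deg\Bigr)\Lambda_{g,n}(e_1\otimes\cdots\otimes e_n)
\]
for homogeneous $e_i$, where $\deg$ is half the cohomological degree. We also assume that it is \textit{semisimple}, i.e., that its Frobenius manifold is semisimple at a generic point. This assumption enters only through the results quoted in this section. We use a homogeneous basis and define $\mu,R\in\mathrm{End}(H)$ by
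\[
\mu\phi_\alpha=\mu_\alpha\phi_\alpha,\quad \mu_\alpha=|\phi_\alpha|-\tfrac d2,
\qquad \eta(Ra,b)=\Lambda_{0,3}(a\otimes b\otimes r),\quad R\phi_\alpha=R_\alpha^\beta\phi_\beta.
\]
The index of the eigenvalue $\mu_\alpha$ is never summed.

\begin{defn}[\cite{LRZ,LZZ}]
A finite symmetry of the CohFT is a linear action of a finite group $\Gamma$ on $H$ which preserves the gradation, the vectors $\phi_1$ and $r$, and all the maps $\Lambda_{g,n}$.
\end{defn}

For such an action $\eta$ is invariant, and $\mu$ and $R$ commute with $\Gamma$. Hence all three are block diagonal with respect to $H=H^\Gamma\oplus H^\mov$. In particular $\eta$ is nondegenerate on $H^\Gamma$. Their $H^\Gamma$-blocks are the corresponding data of the restriction $\Lambda^\Gamma_{g,n}$ of $\Lambda_{g,n}$ to $(H^\Gamma)^{\otimes n}$, which is the partial CohFT of \cite{LRZ}.

\subsection{The DR hierarchy}

Let $\DR_g(a_1,\dots,a_n)$ be the double ramification cycle and $\lambda_g$ the top Chern class of the Hodge bundle. Their product is a homogeneous polynomial of degree $2g$ on the hyperplane $\sum a_i=0$, and we fix a homogeneous polynomial representing it. For $e\in H$ and $p\geq0$, define local functionals in coordinates $u^\alpha$ by
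\begin{align*}
\og(u)&=\int\sum\frac{\varepsilon^{2g}}{n!}\Coef_{a^{\mathbf{s}}}\int_{\oM_{g,n}}\lambda_g\DR_g(a_1,\dots,a_n)\,\Lambda_{g,n}(u^{(\mathbf{s})}),\\
\og_p(e;u)&=\int\sum\frac{\varepsilon^{2g}}{n!}\Coef_{a^{\mathbf{s}}}\int_{\oM_{g,n+1}}\lambda_g\psi_1^p\,\DR_g\bigl(-{\textstyle\sum} a_i,a_1,\dots,a_n\bigr)\,\Lambda_{g,n+1}(e\otimes u^{(\mathbf{s})}).
\end{align*}
The sums run over $g,n$ in the stable range and over $\mathbf{s}\in\mathbb{Z}_{\geq0}^n$ with $\sum s_i=2g$. Here $a^{\mathbf{s}}=\prod a_i^{s_i}$ and $u^{(\mathbf{s})}=u^{(s_1)}\otimes\cdots\otimes u^{(s_n)}$. The functionals do not depend on the chosen polynomials \cite{Bur}. Put $\og_{-1}(e;u)=\int\eta(e,u)$ and $\og_{\alpha,p}=\og_p(\phi_\alpha;u)$. The two DR operators \cite{Bur,BRS} are
\begin{equation}\label{eq:operators}
\begin{aligned}
\sP_1^{\DR,\alpha\beta}&=\eta^{\alpha\beta}\partial,\\
\sP_2^{\DR,\alpha\beta}&=\sum_{s\geq0}\Bigl(\bigl(\tfrac12-\mu_\alpha\bigr)M_s^{\alpha\beta}\partial^{s+1}+\bigl(\tfrac12-\mu_\beta+s\bigr)\,\partial\circ M_s^{\alpha\beta}\partial^s\Bigr)+R^\alpha_\nu\eta^{\nu\beta}\partial,
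\end{aligned}
\end{equation}
where $M_s^{\alpha\beta}=\eta^{\alpha\xi}\eta^{\beta\nu}\frac{\partial}{\partial u^{\nu,s}}\frac{\delta\og}{\delta u^\xi}$. We denote their brackets by $\{-,-\}_1$ and $\{-,-\}_2$.

The functionals $\og_{\alpha,p}$ commute with respect to $\sP_1^\DR$. Their flows $D_{\alpha,p}$, $p\geq0$, form the \textit{DR hierarchy}, and $D_{1,0}=\partial$ \cite{Bur}. By \cite{BDGR1}, it has a tau structure $(h^\DR,\Omega^\DR)$ with
\[
h^\DR_{\alpha,p}=\frac{\delta\og_{\alpha,p+1}}{\delta u^1},\qquad \int h^\DR_{\alpha,p}=\og_{\alpha,p}\quad(p\geq-1),\qquad \Omega^\DR_{\alpha,p;\beta,q}\big|_{u=0}=0.
\]
The equations of the hierarchy determine all $t$-derivatives of a solution from its value at $t=0$. The \textit{string solution} $u^\str(x,t)$ is the unique formal solution with $u^\str(x,0)=x\phi_1$, and the DR potential $\cF^\DR$ of \cite{BDGR1} is a free energy of it.

\begin{thm}[\cite{BR}, Theorem 3.4]\label{thm:ambientdr}
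The pair $(\sP_1^\DR,\sP_2^\DR)$ is a bihamiltonian structure, and
\begin{equation}\label{eq:recursion}
\{-,\og_{\alpha,p}\}_2=\bigl(p+\tfrac32+\mu_\alpha\bigr)\{-,\og_{\alpha,p+1}\}_1+R_\alpha^\beta\{-,\og_{\beta,p}\}_1,\qquad p\geq-1.
\end{equation}
\end{thm}

The same formulas applied to $\Lambda^\Gamma_{g,n}$ define $\og^\Gamma$, $\og^\Gamma_{\alpha',p}$ and $\sP_i^{\DR,\Gamma}$. The flows $D^\Gamma_{\alpha',p}$ of $\og^\Gamma_{\alpha',p}$ with respect to $\sP_1^{\DR,\Gamma}$ form the \textit{reduced DR hierarchy}.

\subsection{The DZ hierarchy and the DR/DZ equivalence}

Write $t^{(p)}=t^{\alpha,p}\phi_\alpha$. The potential of the CohFT and the \textit{topological solution} are
\begin{gather*}
\cF(t)=\sum_{2g-2+n>0}\frac{\varepsilon^{2g}}{n!}\sum_{p_1,\dots,p_n\geq0}\int_{\oM_{g,n}}\Lambda_{g,n}(t^{(p_1)}\otimes\cdots\otimes t^{(p_n)})\,\psi_1^{p_1}\cdots\psi_n^{p_n},\\
w^{\tp,\alpha}(x,t)=\eta^{\alpha\beta}\frac{\partial^2\cF}{\partial t^{\beta,0}\partial t^{1,0}}\bigg|_{t^{1,0}\to t^{1,0}+x}.
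\end{gather*}
We include the proof of the following standard fact.

\begin{lem}\label{lem:injective}
A differential polynomial $f(w)$ with $f(w^\tp)=0$ is zero.
\end{lem}

\begin{proof}
The identity axiom and the equality $\int_{\oM_{0,s+3}}\psi_1^p=\delta_{p,s}$ give
\[
\partial_x^sw^{\tp,\alpha}\big|_{x=\varepsilon=0}=\delta_1^\alpha\delta_1^s+t^{\alpha,s}+O(t^2).
\]
Suppose that $f=\varepsilon^kf_k+O(\varepsilon^{k+1})$ with $f_k\neq0$. Expand $f_k$, which is polynomial in $w^{1,1}$, in the variables $w^{\alpha,s}-\delta_1^\alpha\delta_1^s$. Its lowest order part, with these variables replaced by $t^{\alpha,s}$, is the lowest order part of the coefficient of $\varepsilon^k$ in $f(w^\tp)|_{x=0}$. So $f(w^\tp)\neq0$.
\end{proof}

By \cite{BPS}, there are differential polynomials $\Omega^\DZ_{\alpha,p;\beta,q}(w)$ whose values on $w^\tp$ at $x=0$ are $\frac{\partial^2\cF}{\partial t^{\alpha,p}\partial t^{\beta,q}}$. The \textit{DZ hierarchy} is
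\begin{equation}\label{eq:dz}
\frac{\partial w^\alpha}{\partial t^{\beta,p}}=\eta^{\alpha\nu}\partial\,\Omega^\DZ_{\nu,0;\beta,p}.
\end{equation}
It has a bihamiltonian structure $(\sP_1^\DZ,\sP_2^\DZ)$ \cite{DZ,BPS,LWZ}. The $\Omega^\DZ_{\alpha,p;\beta,q}$ and $h^\DZ_{\alpha,p-1}=\Omega^\DZ_{\alpha,p;1,0}$ form a tau structure with respect to $\sP_1^\DZ$, and $\cF$ is a free energy of the solution $w^\tp$. The \textit{reduced DZ hierarchy} is
\begin{equation}\label{eq:reduceddz}
\frac{\partial w^{\alpha'}}{\partial t^{\beta',p}}=\eta^{\alpha'\nu'}\partial\,\iota^*\Omega^\DZ_{\nu',0;\beta',p},
\end{equation}
and $\sP_i^{\DZ,\Gamma}$ denotes the restriction of $\sP_i^\DZ$. Both restrictions are formed in the coordinates $w$.

The strong DR/DZ equivalence was proved in \cite[Theorem~1.2]{BLS}. For the form stated here, see \cite[Section~3.6, Propositions~7.2 and~7.4]{BDGR1}, and see \cite{BR} for the second Hamiltonian structure.

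\begin{thm}[\cite{BDGR1,BLS,BR}]\label{thm:ambientdz}
There is a Miura-type transformation of the 2nd kind $w(u)$ which takes the DR hierarchy to the DZ hierarchy and $\sP_i^\DR$ to $\sP_i^\DZ$, $i=1,2$. Moreover, there is a differential polynomial $Q$ such that $\cF^\DR=\cF+Q(w^\tp)|_{x=0}$ and
\begin{equation}\label{eq:normal}
h^\DR_{\alpha,p-1}=h^\DZ_{\alpha,p-1}+\partial D_{\alpha,p}Q,\qquad
\Omega^\DR_{\alpha,p;\beta,q}=\Omega^\DZ_{\alpha,p;\beta,q}+D_{\alpha,p}D_{\beta,q}Q.
\end{equation}
\end{thm}

In particular, the inverse transformation $u=U(w)$ satisfies
\begin{equation}\label{eq:solutions}
U(w^\tp)=u^\str.
\end{equation}
Indeed, the $\eta^{\alpha\beta}\Omega^\DR_{\beta,0;1,0}=u^\alpha+O(\varepsilon)$ form a coordinate system. On both solutions they take the values $\eta^{\alpha\beta}\frac{\partial^2\cF^\DR}{\partial t^{\beta,0}\partial t^{1,0}}$, with $t^{1,0}$ shifted by $x$.

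\section{$\Gamma$-reduction of the hierarchies}\label{sec:red}

From now on the CohFT has a finite symmetry $\Gamma$, and the homogeneous basis is adapted to $H=H^\Gamma\oplus H^\mov$. The vectors $e$ and $u^{(s)}$ enter the DR functionals only as arguments of $\Lambda_{g,n}$ or $\eta$. Hence
\begin{equation}\label{eq:natural}
\og(\gamma u)=\og(u),\qquad \og_p(\gamma e;\gamma u)=\og_p(e;u),\qquad
\iota^*\og=\og^\Gamma,\qquad \iota^*\og_{\alpha',p}=\og^\Gamma_{\alpha',p}.
\end{equation}
In particular, every $\og_{\alpha',p}$ is invariant.

\subsection{The bihamiltonian structure of the reduced DR hierarchy}

\begin{thm}\label{thm:dr}
The structures $\sP_1^\DR$ and $\sP_2^\DR$ are invariant, and their restrictions are $\sP_1^{\DR,\Gamma}$ and $\sP_2^{\DR,\Gamma}$. These restrictions form a bihamiltonian structure, and on $\sF^\Gamma$ we have
\[
\{-,\og^\Gamma_{\alpha',p}\}^\Gamma_2=\bigl(p+\tfrac32+\mu_{\alpha'}\bigr)\{-,\og^\Gamma_{\alpha',p+1}\}^\Gamma_1+R_{\alpha'}^{\beta'}\{-,\og^\Gamma_{\beta',p}\}^\Gamma_1,\qquad p\geq-1.
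\]
\end{thm}

\begin{proof}
Since $\og$ and $\eta$ are invariant, the tensors $M_s^{\alpha\beta}\phi_\alpha\otimes\phi_\beta$ are equivariant. Since $\mu$ and $R$ commute with $\Gamma$, the operators \eqref{eq:operators} have equivariant coefficients and are therefore invariant. As $\eta$ and $R$ are block diagonal, the $(\alpha',\beta')$ entries of \eqref{eq:operators} involve only indices of $H^\Gamma$. The derivatives with such indices commute with $\iota^*$, and $\iota^*\og=\og^\Gamma$. So the restrictions are the operators $\sP_i^{\DR,\Gamma}$.

By Theorem~\ref{thm:ambientdr}, every linear combination of $\sP_1^\DR$ and $\sP_2^\DR$ is an invariant Hamiltonian structure. Its restriction is Hamiltonian by part 2 of Lemma~\ref{lem:restrict}. For the recursion, take $\alpha=\alpha'$ in \eqref{eq:recursion}. Only invariant Hamiltonians occur, because $R_{\alpha'}^{\beta^\pprime}=0$. Now apply $\iota^*$ and use \eqref{eq:key}, \eqref{eq:natural} and the surjectivity of $\iota^*$.
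\end{proof}

For $\sP=\sP_1^\DR$ and $G=\og_{\alpha',p}$, the identity \eqref{eq:key} becomes
\begin{equation}\label{eq:flows}
\iota^*\circ D_{\alpha',p}=D^\Gamma_{\alpha',p}\circ\iota^*.
\end{equation}
Since $\iota^*$ is surjective, the reduced flows commute and $D^\Gamma_{1,0}=\partial$. By \eqref{eq:key}, the reduced Hamiltonians commute as well.

\subsection{The reduced DR/DZ equivalence}

We let $\Gamma$ act on the times through the vectors $t^{(p)}$.

\begin{lem}\label{lem:equivariant}
For every $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:equisol}
u^\str(x,\gamma t)=\gamma u^\str(x,t),\qquad w^\tp(x,\gamma t)=\gamma w^\tp(x,t).
\end{equation}
The transformation $w(u)$ of Theorem~\ref{thm:ambientdz} is equivariant.
\end{lem}

\begin{proof}
The DR hierarchy says that the derivative of $u$ with respect to $t^{(p)}$ in the direction $e\in H$ equals
\[
V_p(e;u)=\eta^{\alpha\beta}\,\partial\,\frac{\delta\og_p(e;u)}{\delta u^\beta}\,\phi_\alpha.
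\]
By \eqref{eq:natural} and the invariance of $\eta$, we have $V_p(\gamma e;\gamma u)=\gamma V_p(e;u)$. Hence $\gamma^{-1}u^\str(x,\gamma t)$ is again a solution. Its initial value is $\gamma^{-1}(x\phi_1)=x\phi_1$, so it equals $u^\str$. The second equality in \eqref{eq:equisol} holds because $\cF$, $\eta$ and $\phi_1$ are invariant.

Combining \eqref{eq:equisol} with \eqref{eq:solutions}, we obtain
\[
U\bigl(\gamma w^\tp(x,t)\bigr)=U\bigl(w^\tp(x,\gamma t)\bigr)=u^\str(x,\gamma t)=\gamma u^\str(x,t)=\gamma U\bigl(w^\tp(x,t)\bigr).
\]
Lemma~\ref{lem:injective} gives $U(\gamma w)=\gamma U(w)$. Thus $U$ is equivariant, and so is its inverse.
\end{proof}

\begin{thm}\label{thm:dz}
The formula $w^{\alpha'}=\iota^*w^{\alpha'}(u)$ defines a Miura-type transformation of the 2nd kind which takes the reduced DR hierarchy to the reduced DZ hierarchy and $\sP_i^{\DR,\Gamma}$ to $\sP_i^{\DZ,\Gamma}$, $i=1,2$. In particular, the reduced DZ flows commute and have the bihamiltonian structure $(\sP_1^{\DZ,\Gamma},\sP_2^{\DZ,\Gamma})$.
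\end{thm}

\begin{proof}
By Lemma~\ref{lem:equivariant} and Theorem~\ref{thm:dr}, part 3 of Lemma~\ref{lem:restrict} applies to $w(u)$ and $\sP_i^\DR$. It provides the transformation, shows that it takes $\sP_i^{\DR,\Gamma}$ to $\sP_i^{\DZ,\Gamma}$, and shows that $\iota^*$ has the same meaning in the coordinates $u$ and $w$. Then \eqref{eq:flows} and \eqref{eq:dz} give
\[
D^\Gamma_{\beta',p}w^{\alpha'}=\iota^*D_{\beta',p}w^{\alpha'}=\eta^{\alpha'\nu'}\partial\,\iota^*\Omega^\DZ_{\nu',0;\beta',p},
\]
which is \eqref{eq:reduceddz}.
\end{proof}

\subsection{The reduced tau structures}

For $\bullet\in\{\DR,\DZ\}$, put $h^{\bullet,\Gamma}_{\alpha',p}=\iota^*h^\bullet_{\alpha',p}$ and $\Omega^{\bullet,\Gamma}_{\alpha',p;\beta',q}=\iota^*\Omega^\bullet_{\alpha',p;\beta',q}$. Since $\phi_1\in H^\Gamma$, we have $h^{\DR,\Gamma}_{\alpha',p}=\delta\og^\Gamma_{\alpha',p+1}/\delta u^1$, so these are the canonical DR densities of $\Lambda^\Gamma_{g,n}$. For a series in the times, a superscript $\Gamma$ means that all $t^{\alpha^\pprime,p}$ are set to zero. Thus $\cF^\Gamma$ is the potential of $\Lambda^\Gamma_{g,n}$.

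\begin{thm}\label{thm:tau}
The pairs $(h^{\DR,\Gamma},\Omega^{\DR,\Gamma})$ and $(h^{\DZ,\Gamma},\Omega^{\DZ,\Gamma})$ are tau structures for the reduced DR and DZ hierarchies with their first Hamiltonian structures. The series $u^{\str,\Gamma}$ and $w^{\tp,\Gamma}$ are solutions of these hierarchies, with free energies $\cF^{\DR,\Gamma}$ and $\cF^\Gamma$ respectively. Under the transformation of Theorem~\ref{thm:dz},
\begin{equation}\label{eq:reducednormal}
\begin{aligned}
h^{\DR,\Gamma}_{\alpha',p-1}&=h^{\DZ,\Gamma}_{\alpha',p-1}+\partial D^\Gamma_{\alpha',p}\iota^*Q,\\
\Omega^{\DR,\Gamma}_{\alpha',p;\beta',q}&=\Omega^{\DZ,\Gamma}_{\alpha',p;\beta',q}+D^\Gamma_{\alpha',p}D^\Gamma_{\beta',q}\iota^*Q.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Take indices of $H^\Gamma$ in the ambient identities \eqref{eq:tau} and \eqref{eq:normal}, and apply $\iota^*$. By \eqref{eq:flows}, the result is \eqref{eq:tau} for both reduced hierarchies, together with \eqref{eq:reducednormal}. It follows that
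\[
\int h^{\DZ,\Gamma}_{\alpha',p}=\int h^{\DR,\Gamma}_{\alpha',p}=\iota^*\og_{\alpha',p}=\og^\Gamma_{\alpha',p},\qquad p\geq-1.
\]
For $p\geq0$ these are the Hamiltonians. For $p=-1$ they are the functionals $\int\eta_{\alpha'\beta'}u^{\beta'}$, which are linearly independent Casimirs of $\eta^{\alpha'\beta'}\partial$. This operator is also the leading term of $\sP_1^{\DZ,\Gamma}$, because the transformation is of the 2nd kind, and the matrix $(\eta^{\alpha'\beta'})$ is invertible. So all the conditions for a tau structure hold.

Let $v$ stand for $u$ or $w$, and let $\mathfrak{v}$ be the corresponding solution $u^\str$ or $w^\tp$. By \eqref{eq:equisol}, $\mathfrak{v}^\Gamma$ takes values in $H^\Gamma$. Hence
\[
f(\mathfrak{v})^\Gamma=(\iota^*f)(\mathfrak{v}^\Gamma)\qquad\text{for all }f\in\sA.
\]
For $f=D_{\beta',p}v^{\alpha'}$, this says that $\mathfrak{v}^\Gamma$ solves the reduced hierarchy. For $f=\Omega^\bullet_{\alpha',p;\beta',q}$, it says that the restricted potential is a free energy of $\mathfrak{v}^\Gamma$.
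\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{An example}\label{sec:example}

Take the direct sum of $N\geq2$ copies of the trivial CohFT, with orthonormal idempotents $e_1,\dots,e_N$ and dual coordinates $y_1,\dots,y_N$. Let $\Gamma=\mathfrak{S}_N$ permute the copies. Both ambient hierarchies consist of $N$ uncoupled KdV hierarchies, with the operators $\partial$ and $y_i\partial+\frac12(\partial y_i)+\frac{\varepsilon^2}{8}\partial^3$. The space $H^\Gamma$ is spanned by $\phi_1=\sum e_i$, and the corresponding coordinate is $u=\frac1N\sum y_i$. Restriction gives
\[
\sP_1^\Gamma=\frac1N\,\partial,\qquad
\sP_2^\Gamma=\frac1N\Bigl(u\,\partial+\frac12(\partial u)+\frac{\varepsilon^2}{8}\partial^3\Bigr).
\]
Here $\Lambda^\Gamma_{g,n}(\phi_1^{\otimes n})=N$ and $\eta^{11}=1/N$, so the loop gluing axiom fails and $\Lambda^\Gamma_{g,n}$ is not a CohFT.

The example also shows that $G$ must be invariant in \eqref{eq:key}. For the first structure and $G=\frac12\int y_1^2$, we have $\iota^*(y_1-y_2)=0$, whereas $\iota^*X_G(y_1-y_2)=\partial u\neq0$.

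\begin{thebibliography}{99}

\bibitem{BLS} X.~Blot, D.~Lewa\'nski, S.~Shadrin, On the strong DR/DZ equivalence conjecture, arXiv:2405.12334.

\bibitem{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin, The master relation for polynomiality and equivalences of integrable systems, arXiv:2406.16632.

\bibitem{Bur} A.~Buryak, Double ramification cycles and integrable hierarchies, Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem{BDGR1} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, Tau-structure for the double ramification hierarchies, Comm. Math. Phys. 363 (2018), 191--260.

\bibitem{BDGR2} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, Integrable systems of double ramification type, arXiv:1609.04059.

\bibitem{BG} A.~Buryak, J.~Gu\'er\'e, Towards a description of the double ramification hierarchy for Witten's $r$-spin class, arXiv:1507.05882.

\bibitem{BPS} A.~Buryak, H.~Posthuma, S.~Shadrin, A polynomial bracket for the Dubrovin--Zhang hierarchies, J. Differential Geom. 92 (2012), 153--185.

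\bibitem{BR} A.~Buryak, P.~Rossi, Bihamiltonian structure of the DR hierarchy in the semisimple case, arXiv:2408.12397.

\bibitem{BRS} A.~Buryak, P.~Rossi, S.~Shadrin, Towards a bihamiltonian structure for the double ramification hierarchy, Lett. Math. Phys. 111 (2021), article 13.

\bibitem{BS} A.~Buryak, S.~Shadrin, Tautological relations and integrable systems, arXiv:2210.07552.

\bibitem{CMS} G.~Carlet, D.~Makris, S.~Shadrin, Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case, arXiv:2607.22084.

\bibitem{DF} P.~A.~Damianou, R.~L.~Fernandes, From the Toda lattice to the Volterra lattice and back, arXiv:math-ph/0202037.

\bibitem{DZ} B.~Dubrovin, Y.~Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{FV} R.~L.~Fernandes, P.~Vanhaecke, Hyperelliptic Prym varieties and integrable systems, Comm. Math. Phys. 221 (2001), 169--196.

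\bibitem{Kon} M.~Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{KM} M.~Kontsevich, Yu.~Manin, Gromov--Witten classes, quantum cohomology, and enumerative geometry, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem{LRZ} S.-Q.~Liu, Y.~Ruan, Y.~Zhang, BCFG Drinfeld--Sokolov hierarchies and FJRW-theory, Invent. Math. 201 (2015), 711--772.

\bibitem{LWZ} S.-Q.~Liu, Z.~Wang, Y.~Zhang, Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds, arXiv:2109.01846.

\bibitem{LZ} S.-Q.~Liu, Y.~Zhang, Jacobi structures of evolutionary partial differential equations, Adv. Math. 227 (2011), 73--130.

\bibitem{LZZ} S.-Q.~Liu, Y.~Zhang, T.~Zhong, Finite group reduction of the DR/DZ hierarchies, arXiv:2607.16607.

\bibitem{Pal} R.~S.~Palais, The principle of symmetric criticality, Comm. Math. Phys. 69 (1979), 19--30.

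\bibitem{Wit} E.~Witten, Two-dimensional gravity and intersection theory on moduli space, Surveys in Differential Geometry 1 (1991), 243--310.

\bibitem{Xu} P.~Xu, Dirac submanifolds and Poisson involutions, Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003), 403--430.

\end{thebibliography}

\end{document}
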